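\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coroll}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\mk}{\mathsf{M}K}
\newcommand{\mr}{\mathsf{M}R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Shifted Contact Structures on Higher Differentiable Stacks and Their Stability}
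\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maglio, Tortorella and Vitagliano defined $0$ and $+1$-shifted contact structures on Lie groupoids. They proved that these are Morita invariant and equivalent to shifted symplectic Atiyah structures. We extend the definitions and both results to every shift $m\geq 0$ and every Lie $n$-groupoid. We then prove Gray stability in this generality: on a compact differentiable $n$-stack, all members of a smooth family of $m$-shifted contact structures are contact Morita equivalent. Finally, we show that non-trivial examples on Lie $n$-groupoids, $n\geq1$, exist exactly for $m\leq 2n$, and we classify those with $m=2n$. In particular, $+2$-shifted contact structures on Lie groupoids correspond to conformally invariant inner products on a codimension one ideal of an isotropy Lie algebra.
\end{abstract}

\maketitle

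\section*{Introduction}

Quotients of manifolds are often singular, and differentiable stacks are a way of doing geometry on them. A differentiable $n$-stack is presented by a Lie $n$-groupoid, uniquely up to Morita equivalence. A geometric structure on it comes with a \emph{shift}, the simplicial level at which its leading term lives. Symplectic structures of arbitrary shift on Lie $n$-groupoids were introduced by Getzler \cite{Get} and by Cueca and Zhu \cite{CZ}, and Weiershausen \cite{Wei} proved that they transfer along Morita equivalences.

Contact structures are understood in a much smaller range. In \cite{MTV} and in Maglio's thesis \cite{Ma}, a $0$ or $+1$-shifted contact structure on a Lie groupoid is a line bundle-valued $1$-form $\theta$ whose \emph{Morita curvature} is non-degenerate on its \emph{Morita kernel}. The main theorems there state that this notion is Morita invariant and is equivalent to that of a shifted symplectic Atiyah structure. The thesis leaves open the passage to higher Lie groupoids and the extension of the classical theorems of Contact Geometry. It also leaves untreated the shift $+2$, which already makes sense on Lie groupoids.

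We address these three questions. Let $L$ be a line bundle over a Lie $n$-groupoid $X$, and let $m\geq0$. An \emph{$m$-shifted contact structure} is a normalized simplicial cocycle $\theta\in\Omega^1(X_m,L_m)$ with non-degenerate Morita curvature. \emph{Gauge transformations} add coboundaries to $\theta$. Our first result contains the main theorems of \cite{MTV,Ma} as the cases $n=1$, $m=0,1$.

\begin{mainthm}\label{A}
Gauge classes of $m$-shifted contact structures on $L$ correspond bijectively to gauge classes of $m$-shifted symplectic Atiyah structures on $L$. Pullback along a Morita map induces a bijection between gauge classes of $m$-shifted contact structures.
\end{mainthm}

Our main result is a stability theorem. It uses a Morita invariant notion of compactness for Lie $n$-groupoids (Definition \ref{def:compact}). For $n=1$ this means a proper Lie groupoid with compact orbit space. The manifolds $X_k$ need not be compact.

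\begin{mainthm}[Gray stability]\label{B}
Let $\theta_t$ be a smooth family of $m$-shifted contact structures on $L$, where $t$ ranges over an open interval. If $X$ is compact, then all the pairs $(L,\theta_t)$ are contact Morita equivalent. Moreover, the $m$-shifted contact structures on $L$ then fall into at most countably many contact Morita equivalence classes.
\end{mainthm}

The last result determines the possible shifts and classifies the structures with the largest one. We write $\cD_x$ for the \emph{Atiyah complex} at $x\in X_0$, the extension of the tangent complex by the identity derivation of $L$. We call a shifted contact structure \emph{trivial} if every $\cD_x$ is acyclic.

\begin{mainthm}\label{C}
Let $n\geq1$. Non-trivial $m$-shifted contact structures exist on some Lie $n$-groupoid if and only if $m\leq 2n$. Suppose that $X$ has connected orbit space. If $L$ admits a $2n$-shifted contact structure, then $H_p(\cD_x)=0$ for all $p\neq n$ and all $x$. Whenever this vanishing holds, $X$ has a single orbit, and gauge classes of $2n$-shifted contact structures correspond bijectively to non-degenerate, $(-1)^{n+1}$-symmetric, $\pi_1(X,x)$-invariant bilinear forms
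\[
H_n(\cD_x)\times H_n(\cD_x)\to L_x .
\]
\end{mainthm}

Here $\pi_1(X,x)$ is the fundamental group of the underlying simplicial set. For $n=1$ it is the isotropy group.

In derived algebraic geometry, contact structures of any shift were introduced by Berktav \cite{Ber1,Ber2}. \.Izbudak and Berktav \cite{IB1,IB2} obtain them from shifted symplectic stacks with a $\mathbb G_m$-action of weight one, and develop Legendrian intersections and an AKSZ construction. The first half of Theorem \ref{A} is a smooth counterpart of that relation with Symplectic Geometry. We know of no counterpart of Theorems \ref{B} and \ref{C} in those works. The closest predecessors of Theorem \ref{B} are Gray's theorem \cite{Gr}, which is the case $m=n=0$, and the multiplicative Gray theorem of Angulo, Salazar and Sepe \cite{ASS}. The latter concerns contact groupoids with a compact manifold of arrows. See \cite{CMS} for its symplectic analogue. Theorem \ref{C} is analogous to Bott's description \cite{Bo} of the degree $2$ cohomology of $2$-forms on the nerve of a Lie group by invariant quadratic forms.

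Like \cite{ASS,CMS}, we use Moser's method \cite{Mo}. Two difficulties do not arise in their setting. First, the $2$-form in Moser's equation is invertible only on pointwise homology groups, whose dimensions may jump, while the solution has to be smooth and compatible with all faces and degeneracies. Second, the solution need not be complete. We show that its local flow still defines a Morita equivalence.

The paper is organized as follows. Section \ref{sec:prelim} concerns line bundles over Lie $n$-groupoids, and Section \ref{sec:svb} proves two lemmas on simplicial vector bundles. Sections \ref{sec:atiyah} and \ref{sec:contact} treat shifted symplectic Atiyah structures and shifted contact structures, and establish Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{sec:gray}. Section \ref{sec:top} contains the proof of Theorem \ref{C} and some examples.

\section{Lie $n$-groupoids and Morita equivalence}\label{sec:prelim}

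In this section we fix the notation and show that the complexes used later are Morita invariant. Manifolds are Hausdorff and second countable. Dimensions and ranks may vary between components, but are bounded. We use standard facts on simplicial sets as in \cite{GJ}.

\subsection{Morita maps}

Let $X$ be a simplicial manifold with faces $d_i$ and degeneracies $s_i$. Put $\Lambda^k_jX=\Hom(\Lambda^k_j,X)$ and $\partial_kX=\Hom(\partial\Delta^k,X)$. The latter is a closed subspace of $X_{k-1}^{k+1}$, and $\partial_0X$ is a point. We say that $X$ is a \emph{Lie $n$-groupoid}, $n<\infty$, if the horn maps $X_k\to\Lambda^k_jX$ are surjective submersions for $k\geq1$ and diffeomorphisms for $k>n$. For the nerve of a Lie groupoid, $d_0$ is the source and $d_1$ the target. Two points of $X_0$ lie in the same \emph{orbit} if an edge joins them. We view $g\in X_k$ as a map $\Delta^k\to X$, and write $g\tau$ for the image of a simplex $\tau$ of $\Delta^k$.

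For a Banach space $\mathbb V$, let $X^{\mathbb V}$ be the simplicial set of germs at $0$ of smooth maps $\mathbb V\to X_k$. Since the horn maps are surjective submersions, evaluation at $0$ is a Kan fibration $X^{\mathbb V}\to X$.

\begin{definition}
A simplicial map $f\colon Y\to X$ of Lie $n$-groupoids is a \emph{Morita map} if $Y^{\mathbb V}\to X^{\mathbb V}$ is a weak equivalence for every $\mathbb V$.
\end{definition}

These are the stalkwise weak equivalences of Rogers and Zhu \cite{RZ}. They include the usual Morita maps of Lie groupoids. They also include \emph{hypercovers}, the maps for which all $Y_k\to\partial_kY\times_{\partial_kX}X_k$ are surjective submersions. By \cite[Sections 2.1 and 7]{RZ}, two Lie $n$-groupoids related by a Morita map are related by a span of hypercovers. So Morita maps generate the usual Morita equivalence, whose classes are the \emph{differentiable $n$-stacks}.

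A \emph{line bundle} $L$ over $X$ is a simplicial line bundle $L_k\to X_k$ whose structure maps are fiberwise isomorphisms. For $n=1$ this is a line bundle-groupoid in the sense of \cite{Ma}. A simplicial, fiberwise invertible bundle map $F\colon L'\to L$ covering $f\colon Y\to X$ is called a \emph{Morita map} if $f$ is one.

\subsection{Line bundle-valued forms and Atiyah forms}

We recall some facts from \cite[Section 4.1]{Ma} and \cite{V}. For a line bundle $\ell\to M$, let $D\ell$ be the Lie algebroid of derivations of $\ell$. The symbol $\sigma\colon D\ell\to TM$ is onto, and its kernel is spanned by the identity derivation $\I$. \emph{Atiyah forms} are $\ell$-valued alternating forms on $D\ell$. They form a complex $(\Omega_D^\bullet(\ell),d_D)$. Each Atiyah $q$-form can be written uniquely as $\omega=d_D\sigma^*\kappa+\sigma^*\lambda$, with $\kappa\in\Omega^{q-1}(M,\ell)$ and $\lambda\in\Omega^q(M,\ell)$. We write $\omega\rightleftharpoons(\kappa,\lambda)$. Then $d_D\omega\rightleftharpoons(\lambda,0)$, and the decomposition commutes with pullbacks along fiberwise isomorphisms. If $\theta\in\Omega^1(M,\ell)$ and $\nabla$ is a connection, then
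\begin{equation}\label{eq:comp}
(d_D\sigma^*\theta)(\nabla_v+r\I,\nabla_w+r'\I)=d^\nabla\theta(v,w)+r\theta(w)-r'\theta(v).
\end{equation}

For a line bundle $L$ over $X$, the spaces $\Omega^q(X_\bullet,L_\bullet)$ and $\Omega^q_D(L_\bullet)$ are complexes under $\partial=\sum(-1)^id_i^*$. A form is \emph{normalized} if every $s_i^*$ annihilates it. The normalized subcomplexes compute the same cohomology, and from now on all cochains are normalized. We have an isomorphism of complexes
\begin{equation}\label{eq:split}
\Omega_D^q(L_\bullet)\cong\Omega^{q-1}(X_\bullet,L_\bullet)\oplus\Omega^q(X_\bullet,L_\bullet).
\end{equation}

The next proposition is known for $n=1$ \cite{Be,DE}, and for hypercovers and trivial coefficients \cite{Wei}. We use the classical argument for cohomological descent \cite{SGA}.

\begin{prop}\label{prop:descent}
A Morita map $F\colon L'\to L$ induces a quasi-isomorphism $\Omega^q(X_\bullet,L_\bullet)\to\Omega^q(Y_\bullet,L'_\bullet)$.
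\end{prop}

\begin{proof}
Consider the site of pairs $(M,\ell)$, with fiberwise isomorphisms as morphisms and with open covers. Taking germs at $0$ on $(\R^d,\R^d\times\R)$, $d\geq0$, gives a conservative family of exact stalk functors. The stalk of $(X_\bullet,L_\bullet)$ consists of germs of maps to $X_k$ together with a germ of trivialization of the pulled back line bundle. It is a covering of the simplicial set $X^{\R^d}$. The stalk of $(Y_\bullet,L'_\bullet)$ is the pullback of this covering along the weak equivalence $Y^{\R^d}\to X^{\R^d}$. So $F$ is a weak equivalence on stalks. It therefore induces a quasi-isomorphism $\mathbb Z[Y_\bullet,L'_\bullet]\to\mathbb Z[X_\bullet,L_\bullet]$ of complexes of free abelian sheaves.

Let $\mathcal F(M,\ell)=\Omega^q(M,\ell)$. By partitions of unity, this sheaf has no higher \v Cech cohomology for any cover of any object. Hence it has no higher cohomology on any object. It follows that $\Omega^q(X_\bullet,L_\bullet)$ computes $\operatorname{Ext}^\bullet(\mathbb Z[X_\bullet,L_\bullet],\mathcal F)$, and likewise for $Y$. This proves the claim.
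\end{proof}

\subsection{The tangent complex and the Atiyah complex}

For a simplicial vector space $V$, let $NV$ be its quotient by the degenerate elements, with differential $\delta=\sum(-1)^id_i$. By the Eilenberg--Zilber theorem, the shuffle product
\[
NV\otimes NV'\to N(V\otimes V'),\qquad v\otimes w\mapsto v\times w,
\]
is a natural quasi-isomorphism. It commutes with the exchange of factors, with the Koszul sign on the left hand side.

Let $x\in X_0$. The fibers of $TX_k$ and $DL_k$ over the degeneracies of $x$ form simplicial vector spaces $TX|_x$ and $DL|_x$. The \emph{tangent complex} and the \emph{Atiyah complex} at $x$ are
\[
\cT_x=N(TX|_x),\qquad \cD_x=N(DL|_x).
\]
They are concentrated in homological degrees $0,\dots,n$, and the symbol gives an exact sequence $0\to\R\to\cD_x\to\cT_x\to0$ with $\R$ in degree $0$.

\begin{prop}\label{prop:tangent}
A Morita map $F\colon L'\to L$ covering $f$ induces quasi-isomorphisms $\cT_y\to\cT_{f(y)}$ and $\cD_y\to\cD_{f(y)}$ for all $y\in Y_0$.
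\end{prop}

\begin{proof}
Put $x=f(y)$. Let $\mathcal G$ be the category of pointed germs of manifolds. The germs of the $X_k$ at the degeneracies of $x$ form a simplicial object $X_x$ of $\mathcal G$, and $\Hom_{\mathcal G}((\R^d,0),X_x)$ is the fiber of $X^{\R^d}\to X$ over $x$. Comparing these fibrations for $Y$ and $X$, we see that $Y_y\to X_x$ is a weak equivalence of simplicial presheaves on $\mathcal G$.

So $\R[Y_y]\to\R[X_x]$ is a quasi-isomorphism of complexes of presheaves of vector spaces. These complexes are bounded below, and their terms are projective by the Yoneda lemma. The map is thus a chain homotopy equivalence. Again by the Yoneda lemma, the tangent space at the base point extends to a linear functor on the presheaves $\R[G]$, $G\in\mathcal G$. Applying it gives the first claim. The second follows from the five lemma.
\end{proof}

\section{Simplicial vector bundles}\label{sec:svb}

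In this section we prove the two lemmas that let us pass from pointwise homological information to smooth global forms. For the general theory of the objects involved see \cite{dHT}.

A \emph{simplicial vector bundle} $E$ over a simplicial set $K$ consists of finite dimensional vector spaces $E_\tau$, one for each simplex $\tau$, and of linear maps $E_\tau\to E_{u^*\tau}$, functorial in the simplicial operator $u$. We call it \emph{fibrant} if $E\to K$ is a Kan fibration. Over a simplicial manifold, we call it \emph{smooth} if it is a smooth vector bundle at each level and its structure maps are smooth.

The bundle $TX\to X$ is fibrant because the horn maps are submersions. So is $DL\to X$. Indeed, given a horn in $DL$ over a simplex of $X$, fill its symbol and lift the filler. The error on the horn is a constant multiple of $\I$, since horns are connected, and we can subtract it.

\subsection{Cochains on a simplex}

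For $K'\subseteq K$, let $C_\bullet(K,K';E)$ be the normalized complex of the simplicial vector space $j\mapsto\bigoplus_{\tau\in K_j}E_\tau/\bigoplus_{\tau\in K'_j}E_\tau$.

\begin{lemma}\label{lem:W}
Let $E$ be a fibrant simplicial vector bundle over $\Delta^k$. There are a simplicial vector space $W$ and a linear trivial fibration $\ev\colon\Delta^k\times W\to E$ over $\Delta^k$. For all $q\geq1$ and $K'\subseteq K\subseteq\Delta^k$, it induces natural isomorphisms
\[
H_\bullet(K,K';\R)\otimes H_\bullet(\wedge^qW)\cong H_\bullet(K,K';\wedge^qE).
\]
\end{lemma}

\begin{proof}
Let $W_j$ be the space of sections of $\mathrm{pr}_1^*E$ over $\Delta^k\times\Delta^j$, and put $\ev(\tau,w)=w(\tau,\mathrm{id})$. A lifting problem for $\ev$ against $\partial\Delta^j\subseteq\Delta^j$ asks to extend a section from $(\Delta^k\times\partial\Delta^j)\cup\Gamma$ to $\Delta^k\times\Delta^j$, where $\Gamma$ is the graph of a map $\Delta^j\to\Delta^k$. This inclusion is a weak equivalence, so the extension exists. Thus $\ev$ is a trivial fibration, and so is the projection $R\to\Delta^k$ of its kernel $R$.

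We claim that $C_\bullet(K;R\otimes E')$ is acyclic for every simplicial vector bundle $E'$. For $\tau\in K_j$ we choose, by induction on $j$, a linear map $h_\tau$ from $R_\tau$ to the sections of $(\tau\circ\mathrm{pr}_1)^*R$ over the prism $\Delta^j\times\Delta^1$. We require $h_\tau(r)$ to be $0$ on the bottom, $r$ on the top, and $h_{d_i\tau}(d_ir)$ on the $i$-th side. This is possible because sections extend from the boundary of the prism and linear surjections split. For $e\in E'_\tau$, take the alternating sum of the values of $h_\tau(r)\otimes e$ on the nondegenerate $(j+1)$-simplices of the prism. This is a contracting homotopy of the unnormalized complex, which proves the claim.

The kernel of $\Delta^k\times W^{\otimes q}\to E^{\otimes q}$ has a finite filtration with quotients of the form $R\otimes E'$. So this map is a quasi-isomorphism on chains over $K$, over $K'$, and hence over $(K,K')$. It remains to antisymmetrize and to apply the Eilenberg--Zilber theorem.
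\end{proof}

Let $g\in X_k$ and $K'\subseteq K\subseteq\Delta^k$. We write $C^j_q(g;K,K')$ for the space of normalized families
\[
\alpha_\tau\in\Hom(\wedge^qD_{g\tau}L_j,(L_j)_{g\tau}),\qquad\tau\in K_j,
\]
that vanish on $K'$. This is a complex under $\partial$. Its cocycles, coboundaries and cohomology are denoted $Z^j_q$, $B^j_q$ and $H^j_q$. We omit $K'$ when it is empty, and $K$ when it is $\Delta^k$. Cochains always extend from a simplicial subset to a larger one.

The line bundle $g^*L$ over $\Delta^k$ is canonically constant. So Lemma \ref{lem:W}, applied to $g^*DL$, gives for every vertex $x$ of $g$
\begin{equation}\label{eq:kunneth}
H^j_q(g;K,K')\cong\bigoplus_aH^a(K,K';\R)\otimes H_q^{j-a}(x).
\end{equation}
Here $H^j_q(x)=\Hom(H_j(\wedge^qDL|_x),L_x)$. By the Eilenberg--Zilber theorem, this is the space of graded skew-symmetric $q$-linear maps of total degree $j$ from $H_\bullet(\cD_x)$ to $L_x$.

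In particular, restriction $H^j_q(g)\to H^j_q(x)$ is an isomorphism. So $g\mapsto H^j_q(g)$ is a local system on the simplicial set $X$. Its \emph{transport} along an edge from $y$ to $x$ is induced by the isomorphisms $H_\bullet(\cD_y)\cong H_\bullet(W)\cong H_\bullet(\cD_x)$ and $L_y\cong L_x$.

Finally, $g\mapsto C^j_q(g)$ is a smooth simplicial vector bundle over $X$. Indeed, normalized cochains are the image of a natural idempotent on all cochains. Its smooth simplicial sections are the same as normalized forms $\alpha\in\Omega_D^q(L_j)$, via $\alpha(g)_\tau=\alpha_{g\tau}$.

\subsection{Lifting smooth sections}

We will often use the following observation. If a sequence of vector bundle maps $E'\to E\to E''$ is exact at $E$ on every fiber, then both maps have locally constant rank. Indeed, their ranks are lower semicontinuous and add up to the rank of $E$.

\begin{lemma}\label{lem:lift}
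Let $p\colon Q\to Z$ be a morphism of smooth simplicial vector bundles over a simplicial manifold $Y$. If $p$ is a trivial fibration of simplicial sets, then every smooth simplicial section $z$ of $Z$ lifts to a smooth simplicial section of $Q$.
\end{lemma}

\begin{proof}
Suppose that a lift $q$ is given on the levels below $k$. For $g\in Y_k$ consider
\[
\Psi_g\colon Q_g\to Z_g\oplus\bigoplus_iQ_{d_ig},\qquad \Psi_g=(p,d_0,\dots,d_k).
\]
The hypothesis says that $\im\Psi$ is the kernel of the vector bundle map
\[
(\zeta,(q_i))\mapsto\big((pq_i-d_i\zeta)_i,\ (d_iq_j-d_{j-1}q_i)_{i<j}\big).
\]
Hence $\Psi$ has locally constant rank. The smooth section $b(g)=(z(g),(q(d_ig))_i)$ takes values in $\im\Psi$, so $b=\Psi q'$ for a smooth section $q'$ over $Y_k$.

We now correct $q'$ on the degenerate simplices. At $s_ih$ the required value is $s_iq(h)$, and it also solves $\Psi(\cdot)=b$. These requirements are consistent. Indeed, if $s_ih=s_jh'$ with $i<j$, then $h=s_{j-1}h''$ and $h'=s_ih''$ for some $h''$, and both values equal $s_js_iq(h'')$. So $e(s_ih)=s_iq(h)-q'(s_ih)$ defines a section $e$ of $\ker\Psi$ over $\bigcup_is_iY_{k-1}$, smooth on each piece. It suffices to extend $e$ smoothly to $Y_k$.

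Since $\ker\Psi$ is a direct summand of a trivial bundle, we may assume that $e$ is a function. Put
\[
e_{-1}=0,\qquad e_i=e_{i-1}+(e-e_{i-1})\circ s_id_{i+1},\qquad 0\leq i\leq k-1.
\]
The map $s_id_{i+1}$ is a retraction onto $\im s_i$, and it preserves $\im s_j$ for $j<i$. By induction, $e_i$ is smooth and agrees with $e$ on $\im s_0\cup\dots\cup\im s_i$. Thus $e_{k-1}$ is the desired extension.
\end{proof}

\section{Shifted symplectic Atiyah structures}\label{sec:atiyah}

In this section we apply the Symplectic-to-Contact Dictionary of \cite{Ma} to the shifted symplectic structures of \cite{Get,CZ}.

A cocycle $\omega\in\Omega^2_D(L_m)$ defines a pairing of total degree $m$ on each Atiyah complex, by Getzler's formula
\[
\langle v,w\rangle_\omega=\omega(v\times w)\in L_x,\qquad v\in(\cD_x)_p,\quad w\in(\cD_x)_{m-p}.
\]
It is graded skew-symmetric. Since $\partial\omega=0$, it satisfies
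\begin{equation}\label{eq:chain}
\langle\delta v,w\rangle_\omega+(-1)^p\langle v,\delta w\rangle_\omega=0,\qquad v\in(\cD_x)_p,\quad w\in(\cD_x)_{m+1-p}.
\end{equation}
The induced pairing on $H_\bullet(\cD_x)$ is the class of $\omega$ in $H^m_2(x)$, so it depends only on the cohomology class of $\omega$. We call $\omega$ \emph{non-degenerate at $x$} if $H_p(\cD_x)\times H_{m-p}(\cD_x)\to L_x$ is a perfect pairing for all $p\in\mathbb Z$. We call it \emph{non-degenerate} if this holds at all points.

\begin{lemma}\label{lem:orbit}
If $\omega$ is non-degenerate at $x$, then it is non-degenerate on the whole orbit of $x$.
\end{lemma}

\begin{proof}
Let $g$ be an edge with vertices $x$ and $y$. The classes of $\omega$ in $H^m_2(x)$ and $H^m_2(y)$ are the restrictions of its class in $H^m_2(g)$. So they correspond to each other under transport.
\end{proof}

On Atiyah forms over $L_i$ we use the total differential $\mathbf D=\partial+(-1)^id_D$.

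\begin{definition}
An \emph{$m$-shifted symplectic Atiyah structure} on $L$ is a $\mathbf D$-closed tuple $(\omega_m,\dots,\omega_0)$, with $\omega_i\in\Omega_D^{2+m-i}(L_i)$, such that $\omega_m$ is non-degenerate. A \emph{gauge transformation} adds $\mathbf D(\alpha_{m-1},\dots,\alpha_0)$, where $\alpha_i\in\Omega_D^{1+m-i}(L_i)$.
\end{definition}

\begin{prop}\label{prop:components}
The $\mathbf D$-closed tuples $(\omega_m,\dots,\omega_0)$ are exactly those of the form
\[
\omega_i\rightleftharpoons\big(\kappa_i,(-1)^{i+1}\partial\kappa_{i-1}\big),\qquad\kappa_{-1}=0,
\]
where $\theta:=\kappa_m\in\Omega^1(X_m,L_m)$ is a cocycle and the forms $\kappa_i\in\Omega^{1+m-i}(X_i,L_i)$, $i<m$, are arbitrary. Two such tuples are gauge equivalent if and only if the corresponding cocycles $\theta$ are cohomologous. Moreover, $\omega_m$ is non-degenerate if and only if $d_D\sigma^*\theta$ is.
\end{prop}

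\begin{proof}
Write $\omega_i\rightleftharpoons(\kappa_i,\lambda_i)$. The first components of the equation $\mathbf D\omega=0$ are $\partial\kappa_{i-1}+(-1)^i\lambda_i=0$ for $i\leq m$, and $\partial\kappa_m=0$. The second components, $\partial\lambda_i=0$, follow from them. A gauge transformation with $\alpha_i\rightleftharpoons(a_i,b_i)$ adds $\partial a_{m-1}$ to $\theta$, and adds $\partial a_{i-1}+(-1)^ib_i$ to $\kappa_i$ for $i<m$. As the $b_i$ are arbitrary, the second claim follows. Finally, $\omega_m-d_D\sigma^*\theta=\pm\partial\sigma^*\kappa_{m-1}$ is a coboundary.
\end{proof}

\section{Shifted contact structures}\label{sec:contact}

In this section we define shifted contact structures without using Atiyah forms, following the steps of \cite[Chapter 5]{Ma}, and we prove Theorem \ref{A}. Fix a cocycle $\theta\in\Omega^1(X_m,L_m)$ and a point $x\in X_0$.

\subsection{Morita Kernel}

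The form $\theta$ defines a linear map $(\cT_x)_m\to L_x$, which we extend by zero to the other degrees. Since $\partial\theta=0$, we have $\theta\circ\delta=0$.

\begin{definition}
The \emph{Morita kernel} of $\theta$ at $x$ is the complex $\mk_x=\cT_x\oplus L_x$, with $L_x$ placed in degree $m-1$ and with differential $\delta(v,a)=(\delta v,\theta(v))$.
\end{definition}

This is the homotopy kernel of the chain map $\theta$. When $\theta\colon(\cT_x)_m\to L_x$ is nonzero, the inclusion of the ordinary kernel is a quasi-isomorphism.

\subsection{Morita Curvature}

Choose a connection $\nabla$ on $L_0$. Pull it back to each $L_k$ along the initial vertex map $X_k\to X_0$, and denote the result by $\nabla$ again. These connections are preserved by all degeneracies and by the faces $d_i$, $i\geq1$. Put
\[
\eta=d_0^*\nabla-d_1^*\nabla\in\Omega^1(X_1),\qquad c(v,w)=d^\nabla\theta(v\times w).
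\]
Both $\eta$ and $d^\nabla\theta$ are normalized. So $\eta$ is a linear form on $(\cT_x)_1$, and $c$ is a graded skew-symmetric pairing of total degree $m$ on $\cT_x$. We extend both by zero to the other degrees.

\begin{definition}
The \emph{Morita curvature} of $\theta$ at $x$ is the pairing of total degree $m$ on $\mk_x$ given by
\[
\mr\big((v,a),(w,b)\big)=c(v,w)+\eta(v)\,b+(-1)^m\eta(w)\,a .
\]
\end{definition}

\begin{prop}\label{prop:curv}
The Morita curvature is graded skew-symmetric and satisfies the analogue of \eqref{eq:chain}. Hence it induces a pairing on $H_\bullet(\mk_x)$.
\end{prop}

\begin{proof}
Skew-symmetry is immediate from the degrees in which $\eta$ and $L_x$ live. Put $\omega=d_D\sigma^*\theta$, and split $DL_k=TX_k\oplus\R$ by $(v,r)\mapsto\nabla_v+r\I$. The degeneracies respect this splitting, so $\cD_x=\cT_x\oplus\R$ with $\R$ in degree $0$. On $DL_1$ we have $d_0(v,r)=(d_0v,r-\eta(v))$ and $d_1(v,r)=(d_1v,r)$. Together with \eqref{eq:comp}, this gives
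\begin{equation}\label{eq:Dsplit}
\delta(v,r)=(\delta v,-\eta(v)),\qquad
\big\langle(v,r),(w,r')\big\rangle_\omega=c(v,w)+r\theta(w)-r'\theta(v).
\end{equation}
In particular $\eta\circ\delta=0$. For $v$ of degree $p$ and $w$ of degree $m+1-p$, Equation \eqref{eq:chain} becomes
\[
c(\delta v,w)+(-1)^pc(v,\delta w)=\eta(v)\theta(w)-(-1)^p\eta(w)\theta(v).
\]
Therefore
\begin{multline*}
\mr\big(\delta(v,a),(w,b)\big)+(-1)^p\mr\big((v,a),\delta(w,b)\big)\\
=\big(1+(-1)^p\big)\eta(v)\theta(w)+\big((-1)^m-(-1)^p\big)\eta(w)\theta(v).
\end{multline*}
The product $\eta(v)\theta(w)$ vanishes unless $p=1$, and $\eta(w)\theta(v)$ vanishes unless $p=m$. So the right hand side is zero.
\end{proof}

\subsection{Definition and Morita invariance}

\begin{definition}
An \emph{$m$-shifted contact structure} on $L$ is a cocycle $\theta\in\Omega^1(X_m,L_m)$ whose Morita curvature induces a perfect pairing on $H_\bullet(\mk_x)$ for every $x\in X_0$. A \emph{gauge transformation} adds $\partial\beta$, where $\beta\in\Omega^1(X_{m-1},L_{m-1})$.
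\end{definition}

For $m=n=0$ this is an ordinary contact form. For $n=1$ and $m=0,1$, the kernel and the curvature are those of \cite{Ma} up to sign conventions. The auxiliary $2$-form in the $+1$-shifted structures of \cite{Ma} is the form $\kappa_0$ of Proposition \ref{prop:components}.

\begin{theo}\label{thm:dictionary}
A cocycle $\theta$ is an $m$-shifted contact structure if and only if $\omega=d_D\sigma^*\theta$ is non-degenerate. In particular, this property is gauge invariant and independent of $\nabla$. The map $\theta\mapsto(\omega,0,\dots,0)$ induces a bijection between gauge classes of $m$-shifted contact structures and of $m$-shifted symplectic Atiyah structures.
\end{theo}

\begin{proof}
For a complex $C$, put $C^\dagger_p=\Hom(C_{m-p},L_x)$ and $\delta^\dagger\varphi=(-1)^{p+1}\varphi\circ\delta$ on $C^\dagger_p$. A pairing $B$ on $C$ satisfying \eqref{eq:chain} is perfect on homology if and only if its mapping cone is acyclic. This cone is $C_{p-1}\oplus C_p^\dagger$ in degree $p$, with differential $(u,\varphi)\mapsto(-\delta u,B(u,\cdot)+\delta^\dagger\varphi)$.

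For both $\langle\cdot,\cdot\rangle_\omega$ and $\mr$, an element of degree $p$ of the cone is a quadruple $(v,r,\varphi,b)$. Here $v\in(\cT_x)_{p-1}$ and $\varphi\in(\cT_x^\dagger)_p$, while $r\in\R$ occurs only for $p=1$ and $b\in L_x$ only for $p=m$. In the first cone, $(v,r)\in\cD_x$ and $(\varphi,b)\in\cD_x^\dagger$. In the second, $(v,b)\in\mk_x$ and $(\varphi,r)\in\mk_x^\dagger$. By \eqref{eq:Dsplit} and the definition of $\mr$, the differential is in both cases
\[
(v,r,\varphi,b)\mapsto\big(-\delta v,\ \eta(v),\ c(v,\cdot)+r\theta+(-1)^mb\,\eta+\delta^\dagger\varphi,\ -\theta(v)\big).
\]
So the two cones coincide. The remaining claims follow from Proposition \ref{prop:components}.
\end{proof}

\begin{theo}\label{thm:morita}
Let $F\colon L'\to L$ be a Morita map. Then $F^*$ induces a bijection between gauge classes of $m$-shifted contact structures on $L$ and on $L'$.
\end{theo}

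\begin{proof}
By Proposition \ref{prop:descent}, $F^*$ is bijective on cohomology classes of cocycles $\theta$. Put $\omega=d_D\sigma^*\theta$. By Proposition \ref{prop:tangent} and the naturality of the shuffle product, $F^*\omega$ is non-degenerate at $y$ if and only if $\omega$ is non-degenerate at $f(y)$. The image of $f$ meets every orbit, because $f$ is a weak equivalence of simplicial sets. Now use Lemma \ref{lem:orbit} and Theorem \ref{thm:dictionary}.
\end{proof}

This proves Theorem \ref{A} and justifies the following definition.

\begin{definition}
\emph{Contact Morita equivalence} is the equivalence relation generated by declaring $(L',\theta')$ equivalent to $(L,\theta)$ when there is a Morita map $F\colon L'\to L$ such that $F^*\theta$ is gauge equivalent to $\theta'$. An \emph{$m$-shifted contact $n$-stack} is an equivalence class.
\end{definition}

\section{Gray stability}\label{sec:gray}

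In this section we prove Theorem \ref{B}. Let $J$ be an open interval, and let $\theta_t$, $t\in J$, be a smooth family of $m$-shifted contact structures on $L$. Put $\omega_t=d_D\sigma^*\theta_t$.

\subsection{The Moser equation}

A \emph{simplicial derivation} of $L$ is a smooth simplicial section of $DL\to X$. In other words, it is a sequence of derivations of the $L_k$ related by all faces and degeneracies. The next theorem needs no compactness assumption.

\begin{theo}\label{thm:moser}
Let $\alpha_t\in\Omega^1_D(L_m)$ be a smooth family of cocycles. There are smooth families of simplicial derivations $\xi_t$ and of forms $\beta_t\in\Omega^1_D(L_{m-1})$ such that
\[
\iota_{\xi_t}\omega_t=\alpha_t+\partial\beta_t .
\]
\end{theo}

The bundle $Z^m_1$ in the proof is a line bundle-valued version of the higher duals of Ronchi and Zhu \cite{RoZ,Ro}, and the idea of reading non-degeneracy as a weak equivalence onto such a dual comes from their work.

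\begin{proof}
Fix $t$ for the moment and omit it. For $g\in X_k$, an element $\xi\in D_gL_k$ determines a section $\tau\mapsto\tau^*\xi$ of $g^*DL$ over $\Delta^k$. Contracting it with $\omega$ gives a cochain $\iota_\xi\omega\in C^m_1(g)$, which is a cocycle because $\omega$ is. So we have a map of simplicial vector bundles
\[
p\colon Q=DL\oplus C_1^{m-1}\to Z^m_1,\qquad p(\xi,\beta)=\iota_\xi\omega-\partial\beta .
\]
We show that $p$ is a trivial fibration.

\emph{Step 1: $p$ is a Kan fibration.} Let $\alpha\in Z^m_1(g)$, and let $(\xi,\beta)$ solve $p(\xi,\beta)=\alpha$ over a horn $\Lambda\subseteq\Delta^k$. Extend $\xi$ to $\Delta^k$, using that $DL$ is fibrant, and extend $\beta$ arbitrarily. Then $p(\xi,\beta)-\alpha$ lies in $Z_1^m(g;\Delta^k,\Lambda)$. By \eqref{eq:kunneth} it equals $\partial\beta'$ for some $\beta'$ vanishing on $\Lambda$. Now $(\xi,\beta+\beta')$ is a filler.

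\emph{Step 2: a reformulation of non-degeneracy.} Let $x\in X_0$ and $V=DL|_x$. In this step and the next, all cochains are taken over degeneracies of $x$, which we omit from the notation. Let $S_j\subseteq V_j$ consist of the elements all of whose faces are zero, and consider
\[
\Pi_j\colon S_j\to H_1^m(\Delta^j,\partial\Delta^j),\qquad\xi\mapsto[\iota_\xi\omega].
\]
Every class in $H_j(\cD_x)$ is represented in $S_j$. By the Eilenberg--Zilber theorem, evaluation on the cycles $[\Delta^j]\times w$ identifies the target of $\Pi_j$ with $\Hom(H_{m-j}(\cD_x),L_x)$. By naturality of the shuffle product, $(\iota_\xi\omega)([\Delta^j]\times w)=\langle\xi,w\rangle_\omega$. So non-degeneracy of $\omega$ says two things. The map $\Pi_j$ is onto. Moreover, every element of its kernel has the form $d_0\xi'$, with $d_i\xi'=0$ for $i\geq1$.

\emph{Step 3: the fibers of $p$ are contractible.} As $\Pi_0$ is onto, the fiber of $p$ over a vertex $\alpha\in Z^m_1(x)$ is nonempty. It is then a translate of the simplicial vector space $P=\ker p|_x$. Let $(\xi,\beta)\in P_j$ have all faces zero. We must show that it is the face $d_0$ of an element of $P_{j+1}$ whose other faces are zero.

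From $\iota_\xi\omega=\partial\beta$ we get $\Pi_j(\xi)=0$. So $\xi=d_0\xi'$ as in Step 2. The cocycle $\iota_{\xi'}\omega$ vanishes on $\Lambda^{j+1}_0$, so by \eqref{eq:kunneth} it equals $\partial\beta'$ for some $\beta'$ vanishing on $\Lambda^{j+1}_0$. Subtracting $d_0(\xi',\beta')$ from $(\xi,\beta)$, we may assume that $\xi=0$, and hence that $\partial\beta=0$.

Now choose a cochain $\tilde\beta$ on $\Delta^{j+1}$ that equals $\beta$ on the $0$-th face and zero on the others. Then $\partial\tilde\beta$ vanishes on $\partial\Delta^{j+1}$. Since $\Pi_{j+1}$ is onto, there are $\xi''\in S_{j+1}$ and a cochain $\gamma$ vanishing on $\partial\Delta^{j+1}$ such that $\iota_{\xi''}\omega=\partial\tilde\beta+\partial\gamma$. The element $(\xi'',\tilde\beta+\gamma)\in P_{j+1}$ has the required faces.

\emph{Step 4: smoothness.} A Kan fibration with contractible fibers is a trivial fibration. In particular $p$ is onto, so $Q\to C^m_1\to C^{m+1}_1$ is exact and $Z^m_1$ is a smooth subbundle of $C^m_1$. Letting $t$ vary, we obtain a trivial fibration of smooth simplicial vector bundles over $X\times J$. The family $\alpha_t$ is a smooth simplicial section of its target. Lemma \ref{lem:lift} lifts it to the desired $(\xi_t,\beta_t)$.
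\end{proof}

Apply the theorem to $\alpha_t=-\sigma^*\dot\theta_t$, and write $d_D\beta_t=d_D\sigma^*\gamma_t$ with $\gamma_t\in\Omega^1(X_{m-1},L_{m-1})$. Cartan's formula gives
\[
\mathcal L_{\xi_t}\omega_t+\dot\omega_t=d_D\big(\iota_{\xi_t}\omega_t+\sigma^*\dot\theta_t\big)=d_D\sigma^*\partial\gamma_t .
\]
Fix $t_0\in J$. On each $L_k$, the time dependent derivation $\xi_t$ generates a local flow $\Phi_t$ of line bundle isomorphisms, with $\Phi_{t_0}=\mathrm{id}$. It covers the flow $\phi_t$ of $\sigma(\xi_t)$ and has the same domain. These flows commute with the faces and the degeneracies. Since $d_D\sigma^*$ is injective, we get
\begin{equation}\label{eq:flow}
\Phi_t^*\theta_t=\theta_{t_0}+\partial\int_{t_0}^t\Phi_s^*\gamma_s\,ds
\end{equation}
on any open simplicial subset where the flow is defined up to time $t$.

\begin{rem}
If every $X_k$ is compact, then the flows are complete. In this case the $\Phi_t$ form an isotopy of automorphisms of $L$, and $\Phi_t^*\theta_t$ is gauge equivalent to $\theta_{t_0}$ for all $t$. In general the flows are not complete, as happens already for the \v Cech groupoid of an open cover of a compact manifold.
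\end{rem}

\subsection{Compact Lie $n$-groupoids}

Two simplices $g,g'\in X_k$ with the same boundary are \emph{homotopic} if there is $h\in X_{k+1}$ with $d_kh=g$, $d_{k+1}h=g'$, and $d_ih=s_{k-1}d_ig$ for $i<k$.

\begin{definition}\label{def:compact}
A Lie $n$-groupoid $X$ is \emph{compact} if, for every $k\geq0$ and every compact $B\subseteq\partial_kX$, there is a compact $C\subseteq X_k$ such that every $k$-simplex with boundary in $B$ is homotopic to a simplex in $C$.
\end{definition}

For $k=0$ the condition says that the orbit space is compact. For a Lie groupoid, the condition for $k=1$ is properness, and the conditions for $k\geq2$ are automatic.

\begin{prop}
Compactness is a Morita invariant property.
\end{prop}

\begin{proof}
It is enough to consider a hypercover $f\colon Y\to X$. This is a trivial fibration of simplicial sets. So two simplices of $Y$ with the same boundary are homotopic if and only if their images are. We also use that a compact subset of the target of a surjective submersion is the image of a compact set.

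Let $X$ be compact and let $B\subseteq\partial_kY$ be compact. Choose $C\subseteq X_k$ for $f(B)$. Then choose a compact $C'\subseteq Y_k$ whose image in $\partial_kY\times_{\partial_kX}X_k$ is $B\times_{\partial_kX}C$. This $C'$ works for $B$.

Conversely, let $Y$ be compact and let $B\subseteq\partial_kX$ be compact. Lifting one cell of $\partial\Delta^k$ at a time, we find a compact $B'\subseteq\partial_kY$ with $f(B')=B$. If $C'$ works for $B'$, then $f(C')$ works for $B$, because each simplex with boundary in $B$ lifts to one with boundary in $B'$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $U\subseteq X$ be a simplicial subset with every $U_k$ open. Suppose that every simplex of $X$ with boundary in $U$ is homotopic to a simplex of $U$. Then $U$ is a Lie $n$-groupoid and $U\hookrightarrow X$ is a Morita map.
\end{lemma}

\begin{proof}
The pair $U^{\mathbb V}\subseteq X^{\mathbb V}$ satisfies the same hypothesis on homotopies. Indeed, let $g$ be a germ of $k$-simplices with boundary in $U$, and choose a homotopy from $g(0)$ to a simplex of $U$. The faces $d_0h,\dots,d_kh$ of a homotopy $h$ starting at $g$ form a horn determined by $g$. Since the horn map is a submersion, our homotopy extends to a germ of homotopies starting at $g$. Its last face lies in $U$, because $U_k$ is open.

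A simplicial subset of a Kan complex with this property is a deformation retract. The deformation is built one simplex at a time, as in the construction of minimal complexes \cite[Section I.10]{GJ}. So $U^{\mathbb V}$ is a Kan complex and $U^{\mathbb V}\to X^{\mathbb V}$ is a weak equivalence. Taking $\mathbb V=0$, we see that the horn maps of $U$ are surjective. They are restrictions of those of $X$ to open sets, so $U$ is a Lie $n$-groupoid.
\end{proof}

\subsection{The stability theorem}

\begin{proof}[Proof of Theorem \ref{B}]
For $k=0,\dots,n+1$ we choose inductively a compact set $C_k$, an open set $O_k$ with compact closure, and a compact neighborhood $N_k$ of $\overline{O_k}$, all in $X_k$. Let $C_k$ be given by Definition \ref{def:compact} for the compact set of boundaries whose faces all lie in $N_{k-1}$. Let $O_k$ contain $C_k$ and all the $s_i(\overline{O_{k-1}})$.

For $t$ near $t_0$, the flow $\phi_t$ is defined on $\overline{O_k}$ for all $k\leq n+1$, and
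\begin{equation}\label{eq:sandwich}
C_k\subseteq\phi_t(O_k)\subseteq N_k .
\end{equation}
The first inclusion holds because the backward flow keeps $C_k$ inside $O_k$ for a short time. Let $U^t$ consist of the simplices of $X$ all of whose iterated faces of dimension $j\leq n+1$ lie in $\phi_t(O_j)$. Here a simplex counts as a face of itself. Each $U^t_k$ is open, and $U=U^{t_0}$ is a simplicial subset by the choice of the $O_k$.

In dimensions $k>n$, the flow of a simplex exists as long as the flows of its faces exist. Indeed, the flows of the faces $d_i$, $i\geq1$, form a curve of horns. Their unique fillers form an integral curve, since the horn map is a diffeomorphism and $\xi_t$ is simplicial. By induction on $k$, the flow is defined on all of $U$, and the backward flow on all of $U^t$. So $U^t$ is a simplicial subset and $\phi_t\colon U\to U^t$ is an isomorphism.

Next, $U^t$ satisfies the hypothesis of Lemma \ref{lem:open}. Let $g\in X_k$ have boundary in $U^t$. If $k>n+1$, then $g\in U^t$. If $k\leq n+1$, then the faces of $g$ lie in $N_{k-1}$ by \eqref{eq:sandwich}. Hence $g$ is homotopic to some $g'\in C_k\subseteq\phi_t(O_k)$. As $g'$ has the same boundary as $g$, it belongs to $U^t$.

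Therefore both maps in
\[
L\longleftarrow L|_U\xrightarrow{\ \Phi_t\ }L,
\]
the first being the inclusion, are Morita maps. By \eqref{eq:flow}, the pullbacks of $\theta_{t_0}$ and $\theta_t$ to $L|_U$ are gauge equivalent. So the contact Morita equivalence class of $(L,\theta_t)$ is locally constant in $t$, and hence constant.

For the last claim, give the space of cocycles in $\Omega^1(X_m,L_m)$ the weak $C^\infty$ topology. It is a second countable, locally convex space. By Lemma \ref{lem:orbit}, it is enough to test the contact condition on the compact set $C_0$. There it is the exactness of a finite complex of vector bundles depending continuously on $\theta$. So the $m$-shifted contact structures form an open set. By the first claim, all structures in a convex open subset of it are equivalent. The equivalence classes are thus open and disjoint, and there are at most countably many.
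\end{proof}

\begin{rem}
Without compactness, countability fails already for $m=n=0$. Eliashberg found a continuum of inequivalent contact structures on $S^1\times\R^2$; see \cite[Remark 2.21]{Gei}.
\end{rem}

\section{The maximal shift and examples}\label{sec:top}

In this section we prove Theorem \ref{C}. Since $\cD_x$ is concentrated in degrees $0,\dots,n$, a perfect pairing of total degree $m$ forces $H_p(\cD_x)=0$ unless $m-n\leq p\leq n$. So an $m$-shifted contact structure is trivial if $m>2n$. If $m=2n$, then $H_p(\cD_x)=0$ for $p\neq n$. Example \ref{ex:all} below gives non-trivial structures for all $m\leq2n$. It remains to prove the classification.

\subsection{$2n$-shifted contact structures}

\begin{theo}\label{thm:top}
Let $n\geq1$, and let $X$ have connected orbit space. Suppose that $H_p(\cD_y)=0$ for all $p\neq n$ and all $y\in X_0$. Then $X$ has a single orbit. For every $x\in X_0$, the map $\theta\mapsto\langle\cdot,\cdot\rangle_{d_D\sigma^*\theta}$ is an isomorphism from $H^{2n}(\Omega^1(X_\bullet,L_\bullet))$ onto the space of $\pi_1(X,x)$-invariant, $(-1)^{n+1}$-symmetric, $L_x$-valued bilinear forms on $H_n(\cD_x)$. The classes of contact structures correspond to the non-degenerate forms.
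\end{theo}

\begin{proof}
We have $H_0(\cT_y)=0$ for all $y$, so the Kan fibration $TX\to X$ has connected fibers. Hence any two tangent vectors at the ends of an edge $g$ are joined by a tangent vector at $g$. This says that $(d_1,d_0)\colon X_1\to X_0\times X_0$ is a submersion. So the orbits are open, and there is only one.

The hypothesis also gives $H^j_q(y)=0$ for $j<qn$. Moreover, $H^{2n}_2(y)$ is the space of $(-1)^{n+1}$-symmetric $L_y$-valued bilinear forms on $H_n(\cD_y)$.

\emph{Step 1. Let $1\leq j\leq qn$. A cocycle $\alpha\in\Omega_D^q(L_j)$ whose class in $H^j_q(y)$ is zero for all $y$ is a coboundary.} The complex $C_q^\bullet(g)$ is exact in degree $j-1$, so $B^j_q$ is a smooth simplicial subbundle of $C^j_q$. By \eqref{eq:kunneth}, $\alpha$ is a section of it. By Lemma \ref{lem:lift}, it is enough to show that $\partial\colon C_q^{j-1}\to B^j_q$ is a trivial fibration. It is onto on vertices. For $k\geq1$, the obstruction to extending a primitive from $\partial\Delta^k$ to $\Delta^k$ lies in $H^j_q(g;\Delta^k,\partial\Delta^k)\cong H^{j-k}_q(y)=0$.

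\emph{Step 2. Every invariant $b\in H^{2n}_2(x)$ is the class of a cocycle in $\Omega^2_D(L_{2n})$.} As there is a single orbit, $H^{2n}_2(g)$ has constant dimension. So $Z_2^{2n}$ and $H_2^{2n}$ are smooth simplicial vector bundles, like $B_2^{2n}$. Transport extends $b$ to a simplicial section of the local system $H^{2n}_2$. This section is smooth, because $d_0\colon d_1^{-1}(x)\to X_0$ is a surjective submersion and so has local sections.

By Lemma \ref{lem:lift}, it is enough to show that $Z_2^{2n}\to H_2^{2n}$ is a trivial fibration. It is onto on vertices. Let $k\geq1$ and $z\in H_2^{2n}(g)$, and let $a$ be a cocycle on $\partial\Delta^k$ that represents $z$ on each face. By \eqref{eq:kunneth}, $H_2^{2n}(g;\partial\Delta^k)\cong H^0(\partial\Delta^k)\otimes H_2^{2n}(y)$ for a vertex $y$ of $g$. So a class in this group is determined by its restrictions to the vertices. Hence, for a representative $a'$ of $z$, we have $a-a'=\partial e$ on $\partial\Delta^k$ for some cochain $e$. Extend $e$ to $\Delta^k$. Then $a'+\partial e$ represents $z$ and extends $a$.

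\emph{Step 3.} The classes of a cocycle at the points of $X_0$ are related by transport. So Steps 1 and 2 show that $H^{2n}(\Omega_D^2(L_\bullet))$ is the invariant part of $H_2^{2n}(x)$. Since $2n<3n$, Step 1 also gives $H^{2n}(\Omega^3_D(L_\bullet))=0$. By \eqref{eq:split} for $q=3$, it follows that $H^{2n}(\Omega^2(X_\bullet,L_\bullet))=0$. By \eqref{eq:split} for $q=2$, the map $d_D\sigma^*$ then induces an isomorphism
\[
H^{2n}(\Omega^1(X_\bullet,L_\bullet))\cong H^{2n}(\Omega^2_D(L_\bullet)).
\]
The last assertion follows from Theorem \ref{thm:dictionary} and Lemma \ref{lem:orbit}.
\end{proof}

For $n=1$ we obtain a complete description of the shift not treated in \cite{MTV,Ma}.

\begin{coroll}\label{cor:two}
Let $L$ be a line bundle over a Lie groupoid $G$ with connected orbit space. Let $K$ be the isotropy group at $x$, let $\chi\colon K\to\R^\times$ be its character on $L_x$, and put $\mathfrak h=\ker d\chi$. If $L$ admits a $+2$-shifted contact structure, then $G$ is transitive and $d\chi\neq0$. Under these two conditions, gauge classes of $+2$-shifted contact structures on $L$ correspond bijectively to non-degenerate symmetric $L_x$-valued bilinear forms $B$ on $\mathfrak h$ such that
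\[
B(\Ad_ku,\Ad_kv)=\chi(k)B(u,v),\qquad k\in K .
\]
In particular, a proper Lie groupoid carries no $+2$-shifted contact structure.
\end{coroll}

\begin{proof}
Up to sign, $\cD_x$ is the infinitesimal action $A_x\to D_xL_0$ of the Lie algebroid of $G$. This map is onto if and only if the anchor is onto at $x$ and $d\chi\neq0$. Its kernel is $\mathfrak h$.

We compute the transport along $k\in K$. On $L_x$ it is $\chi(k)$. Apply Lemma \ref{lem:W} to $k^*TG$. A $1$-simplex of $W$ with zero faces is a commutative square $u'\cdot0_k=0_k\cdot u$ in the tangent groupoid, with $u,u'$ in the Lie algebra of $K$. Thus $u'=\Ad_ku$, and the transport on $\mathfrak h$ is $\Ad_k$. Now apply Theorem \ref{thm:top}. If $G$ is proper, then $K$ is compact and $d\chi=0$.
\end{proof}

\subsection{Examples}

For an abelian Lie group $A$, let $K(A,p)$ be the simplicial manifold whose $k$-simplices are the normalized $A$-valued $p$-cocycles on $\Delta^k$. It is a Lie $n$-groupoid for all $n\geq p$, and $K(A,p)_p=A$.

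\begin{example}[All shifts occur]\label{ex:all}
Let $n\geq1$ and $0\leq m\leq2n$. Put $p=\lceil m/2\rceil$ and $Y=K(\R,p)\times K(\R,m-p)$. Let $u\in C^\infty(Y_p)$ and $v\in C^\infty(Y_{m-p})$ be the tautological cocycles of the two factors. The Alexander--Whitney product $\Theta=u\cup dv\in\Omega^1(Y_m)$ is a normalized cocycle.

Let $E$ be the nerve of the pair groupoid of $\R^\times$. The group $\R^\times$ acts freely and properly on $P=Y\times E$, by scaling the first factor of $Y$ and translating $E$. The quotient $X=P/\R^\times$ is a Lie $n$-groupoid. Let $L$ be the line bundle over $X$ whose sections are the functions on $P$ that are homogeneous of degree $1$. The form $\Theta$ is homogeneous of degree $1$ and vanishes on the orbits, so it defines a cocycle $\theta\in\Omega^1(X_m,L_m)$.

Under the identification $DL=TP/\R^\times$, the form $d_D\sigma^*\theta$ becomes $d\Theta$ (see \cite[Section 4.1]{Ma}). The tangent complex of $E$ is acyclic. So $H_\bullet(\cD_x)$ is spanned by two classes $a$ and $b$, of degrees $p$ and $m-p$, tangent to the two factors of $Y$. The Alexander--Whitney map is a left inverse of the shuffle product. Therefore $\langle a,b\rangle=du(a)\,dv(b)\neq0$, while $\langle a,a\rangle=\langle b,b\rangle=0$. Thus $\theta$ is a non-trivial $m$-shifted contact structure. This is a smooth instance of the weight one quotients of \cite{IB1}, and it completes the proof of Theorem \ref{C}.
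\end{example}

\begin{example}[Compact examples in every shift]
Let $m\geq1$ and $X=S^{r-1}\times K(\mathbb T^r,m)$, with $L$ trivial. Let $y_i$ be the coordinates on $\R^r\supseteq S^{r-1}$, let $u_i$ be the angles on $\mathbb T^r$, and put $\theta=\sum y_i\,du_i\in\Omega^1(X_m)$. The Atiyah complex at $y$ has zero differential. It is $T_yS^{r-1}\oplus\R$ in degree $0$ and $\R^r$ in degree $m$. By \eqref{eq:Dsplit}, the pairing is $\langle(v,\lambda),w\rangle=(v+\lambda y)\cdot w$, which is perfect. So $\theta$ is an $m$-shifted contact structure on a compact Lie $m$-groupoid, and Theorem \ref{B} applies to it.
\end{example}

\begin{example}[Groups of homotheties]
Let $K=\R_{>0}\ltimes V$, where $\lambda\in\R_{>0}$ acts on the vector space $V$ by multiplication, and let $\chi(\lambda,v)=\lambda^2$. Then $\mathfrak h=V$, and every symmetric bilinear form on $V$ satisfies the invariance condition of Corollary \ref{cor:two}. So the gauge classes of $+2$-shifted contact structures on the line bundle defined by $\chi$ are exactly the inner products, of any signature, on $V$.
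\end{example}

\end{document}
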